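\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\hT}{\hat{\mathbb T}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}

\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}

\title{Koszul complexes, tangent loci and the secant deficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We bound the secant deficiency $\delta$ of a non-singular, non-degenerate projective
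  variety by the degree of its secant variety alone: if the secant variety is a proper
  subvariety of degree $d$ then $\delta \le 2d+4$. Nothing is assumed about the dimension,
  the entry loci or the singularities of the secant variety. This is a partial answer to
  a question of Lazarsfeld and Van de Ven. We also show that there is no such bound for
  singular varieties, even when $d=3$.
\end{abstract}

\section{Introduction}
  Zak's theorem on linear normality \cite{Zak} says that a non-singular, non-degenerate
  $n$-dimensional variety $Y \subset \PP^N$ with $\Sec(Y) \ne \PP^N$ has secant deficiency
  $\delta \le n/2$. Equality holds only for the four Severi varieties, where
  $\delta = 1, 2, 4, 8$. Lazarsfeld and Van de Ven \cite{LV} asked whether $\delta$ can be
  arbitrarily large, and no example with $\delta > 8$ is known.

  We show that $\delta$ cannot be large unless the degree $d$ of $\Sec(Y)$ is large. More
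  precisely, if $\gamma$ is the geometric genus of a general curve section of $\Sec(Y)$,
  then theorem \ref{main} states that:
  \begin{align}\label{intro_bound}
    \delta \;\le\; 10 + \frac{4(\gamma-1)}{d} \;\le\; 2d+4
  \end{align}
  The restrictions on $\delta$ found by Russo \cite{Russo} and Nash \cite{Nash} involve $n$
  and require the components of the entry loci to be quadrics. The bound
  \eqref{intro_bound} does not involve $n$ and holds for every $Y$.

  Like Fujita and Roberts \cite{FR}, Tango \cite{Tango} and Nash, we work with the bundle
  $\Theta$ of embedded tangent spaces and its map onto $\Sec(Y)$. The fibres of this map are
  the tangent loci. In general they are not quadrics, but we show that a general one still
  carries a natural quadratic form:
  \begin{align*}
    Q_z(y, y') = \partial_y\partial_{y'}\log J(z)
  \end{align*}
  where $J$ is a certain homogeneous polynomial on the Gauss fibre of $\Sec(Y)$ through
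  $z$. The form has degree $-2$ in $z$ and vanishes to order at most two when $y = y'$.

  We then fix $y$ and let $z$ move in a linear subspace of the tangent space at $y$. By
  Barth's theorem, this subspace can be taken of dimension about $\delta/2$ without meeting
  a tangent locus of excess dimension. A Koszul complex shows that any function of negative
  degree in $z$ must vanish to order about $\delta/2$ at $y' = y$. To use this complex we
  first project $\Sec(Y)$ onto a projective space, and we pay for this by multiplying by
  the equation of the ramification divisor. The essential point is that a single such factor
  suffices for every power of $Q$, so that a high enough power still has negative degree.

  We do not settle the question of Lazarsfeld and Van de Ven, since we have no bound on
  the ramification. The examples of section \ref{singular_section} show that even
  \eqref{intro_bound} is a global statement, which cannot be deduced from the local
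  geometry of $Y$ at a general point.

\section{Secant varieties}\label{secant_section}
  We begin by fixing notation. All varieties are complex, and Zak's book \cite{Zak}
  contains the classical facts that we use. Except where stated otherwise,
  $Y \subset \PP^N = \PP(V)$ is non-singular, irreducible and non-degenerate of dimension
  $n$. We write $\TT_yY \subset \PP^N$ for the embedded tangent space at $y$ and
  $\hT_yY \subset V$ for its affine cone.

  \begin{definition}
    Let $S = \Sec(Y)$ and $m = \dim S$. The secant deficiency of $Y$ is
    $\delta = 2n+1-m$. We let $d$ be the degree of $S$, let $\gamma$ be the geometric genus
    of a general curve section of $S$, and set:
    \begin{align*}
      \kappa = 2 + \frac{2\gamma-2}{d}
    \end{align*}
  \end{definition}

  Until theorem \ref{main} we assume that $S \ne \PP^N$ and $\delta \ge 3$. Consider:
  \begin{align*}
    \Theta = \PP(\hT Y) = \{(y,z) \mid z \in \TT_yY\}
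  \end{align*}
  with its projections $f : \Theta \to Y$ and $g : \Theta \to S$. Let $h$ and $\zeta$ be the
  pull-backs of the hyperplane class by $f$ and $g$. Since $\delta > 0$, the map $g$ is
  surjective by the theorem of Fulton and Hansen \cite{FH}. Its fibre over $z$ is embedded
  in $Y$ by $f$, and is the tangent locus $\tau_z$. For general $z$ it is non-singular of
  pure dimension $\delta-1$.

  \begin{definition}
    The excess locus $B \subset \Theta$ is the closed set of points at which the fibre of
    $g$ has local dimension at least $\delta$.
  \end{definition}

  We fix a general linear projection $S \to P = \PP^m$. Its centre misses $S$, so it is
  finite of degree $d$ and it embeds $Y$ in $P$. Let $\tilde S$ be the normalization of $S$.
  We have induced maps:
  \begin{align*}
    \Theta \xrightarrow{\ \tilde g\ } \tilde S \xrightarrow{\ \pi\ } P
  \end{align*}
  The composite $p = \pi\circ\tilde g$ is the analogue of $g$ for the embedding $Y \subset P$.

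  \begin{lemma}\label{barth}
    We have $\codim B \ge \delta/2$. Moreover, if $E$ is a non-zero effective divisor on
    $\Theta$ with $g(E) \ne S$, then a positive multiple of $E$ is linearly equivalent to a
    positive multiple of $\zeta$.
  \end{lemma}
  \begin{proof}
    Barth's theorem \cite{Barth} says that $H^i(P,\Q) \to H^i(Y,\Q)$ is an isomorphism for
    $i \le 2n-m = \delta-1$. In these degrees the rational cohomology of $\Theta$ is therefore
    spanned by monomials in $h$ and $\zeta$. Note that $\zeta^{m+1} = 0$ and
    $\zeta^mh^{\delta-1} > 0$.

    Suppose that $Z$ is a component of $B$ of codimension $j$ with $2j \le \delta-1$. The
    general fibre of $Z \to g(Z)$ has dimension at least $\delta$, so $\dim g(Z) \le m-j-1$
    and $[Z]\zeta^{m-j} = 0$. On the other hand, write $[Z] = \sum_i a_ih^i\zeta^{j-i}$ and
    take the largest $i$ with $a_i \ne 0$. Then:
    \begin{align*}
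      [Z]\,\zeta^{m-j+i}h^{\delta-1-i} = a_i\,\zeta^mh^{\delta-1} \ne 0
    \end{align*}
    which is a contradiction.

    Since $\delta \ge 3$ we have $H^1(\Theta,\Q) = 0$, and $E$ is $\Q$-linearly equivalent to
    $ah+b\zeta$ for some $a, b \in \Q$. As $E$ misses a general fibre of $g$ we have $a=0$,
    and then $b>0$.
  \end{proof}

  The variety $S$ is not linear, so its Gauss image has positive dimension. The closure of
  a general fibre of the Gauss map is a linear space (\cite{Zak}, I.2.3). We may thus choose
  a desingularization $G$ of the Gauss image and a subbundle $L \subset V\otimes\cO_G$ such
  that the general fibres of $\PP(L) \to G$ are these linear spaces. The map
  $\PP(L) \to \tilde S$ is birational. It is therefore an isomorphism over an open set
  $U \subset \tilde S$ whose complement has codimension at least two. We regard $U$ as an
  open subset of $\PP(L)$, and for $z \in U$ we write $L_z$ for the fibre of $L$ containing
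  $z$. General points of $S$ will be regarded as points of $U$.

  Each point of the blow-up of $Y\times Y$ along the diagonal determines a secant or tangent
  line. Let $\mathcal S$ be the resulting $\PP^1$-bundle over the blow-up. It is non-singular
  and irreducible, and it maps onto $\tilde S$. By Terracini's lemma the tangent space of $S$
  is constant along a general secant line. Hence, by continuity, for every point of
  $\mathcal S$ over $z \in U$ the corresponding line lies in $\PP(L_z)$. Applying this to
  general tangent lines and using continuity on $\Theta$, we get:
  \begin{align}\label{y_in_L}
    f^*\cO(-1) \subset \tilde g^*L \mbox{\quad over $\tilde g^{-1}(U)$}
  \end{align}

  \begin{lemma}\label{J_lemma}
    There are an integer $l>0$ and a non-zero $J \in H^0(\tilde S, \cO(l))$ with the following
    properties. The divisor of $J$ on $U$ is pulled back from $G$. For general vectors
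    $y_1, y_2$ in the affine cone over $Y$ there is a constant $C \ne 0$ such that:
    \begin{align}\label{J_on_secant}
      J(\lambda y_1+\mu y_2) = C(\lambda\mu)^{l/2}
    \end{align}
  \end{lemma}
  \begin{proof}
    Choose a prime divisor $A \subset G$ which meets the image of $U$, and let
    $D \subset \tilde S$ be the closure of its preimage in $U$. Let $E \subset \Theta$ be a
    prime divisor mapping onto $D$. By lemma \ref{barth}, $E$ is the zero set of a section of
    a positive power of $\tilde g^*\cO(1)$. This section descends to the Stein factorization
    of $\tilde g$. Let $J$ be its norm down to $\tilde S$. The zero set of $J$ is $D$, which
    gives the first property.

    Let $\Omega$ be the set of pairs of independent vectors $(y_1,y_2)$ in the cone over $Y$
    such that $\hT_{y_1}Y+\hT_{y_2}Y$ has the maximal dimension $m+1$. Addition has constant
    rank on $\Omega$, so it induces an equidimensional map $\Omega \to \tilde S$. Each
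    component of the zero divisor of $J$ on $\Omega$ therefore dominates $D$. It follows that
    along this divisor the space $\hT_{y_1}Y+\hT_{y_2}Y$ lies in the image of $A$ in the
    Grassmannian. This last condition fails for a general pair, and it is unaffected by
    rescaling $y_1$ and $y_2$ separately. Thus the binary form $J(\lambda y_1+\mu y_2)$ has no
    zeros with $\lambda\mu \ne 0$, and so it is a monomial. Its exponents are constant on a
    dense open subset of $Y\times Y$. Exchanging the factors shows that they are equal.
  \end{proof}

  We can view $J$ as a function on the total space of $L$ which is a polynomial of degree
  $l$ on each fibre. Locally over $U$ it is the product of a unit and a function on $G$. The
  Hessian of $\log J$ along the fibres of $L$ is therefore regular over the whole of $U$. It
  is homogeneous of degree $-2$, so it is a section:
  \begin{align*}
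    Q \in H^0(U, \Sym^2L^*\otimes\cO(-2))
  \end{align*}
  By \eqref{y_in_L} we can evaluate the bilinear form $Q_z$ on pairs of points of $\tau_z$.

  \begin{lemma}\label{order_two}
    For general $(y,z) \in \Theta$, the restriction of the linear form $Q_z(y,\cdot)$ to
    $\tau_z$ vanishes to order at most two at $y$.
  \end{lemma}
  \begin{proof}
    Suppose not. Fix a general point of $S$, choose a vector $z$ representing it, and write
    $\tau = \tau_z$ and $Q = Q_z$. Then $Q(y,y')$ vanishes to order at least three along the
    diagonal of $\tau\times\tau$. Differentiating at most once in each variable, we find that
    $Q$ vanishes identically on every space $\hT_y\tau$.

    Let $\Sigma$ be the fibre of $\mathcal S$ over $z$. By generic smoothness, $\Sigma$ is
    non-singular and the exceptional divisor cuts out on it the non-singular divisor $\tau$.
    Let $\iota$ be the involution of $\Sigma$ which exchanges the two points $y_1, y_2$ of $Y$.
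    It fixes $\tau$ pointwise.

    Let $\eta \in L_z^*$ be the differential of $\log J$ at $z$, so that $\eta(z) = l \ne 0$. At
    a general point of any component of $\Sigma$ we can choose vectors with $z = y_1+y_2$.
    Putting $u = y_1-y_2$, we get $J(z+\lambda u) = J(z)(1-\lambda^2)^{l/2}$ from
    \eqref{J_on_secant}, and hence:
    \begin{align}\label{u_relations}
      \eta(u) = 0, \qquad Q(u,u) = -l
    \end{align}

    Each line parametrized by $\Sigma$ contains $z$, so it meets $\PP(\ker\eta)$ in a single
    point. This defines an $\iota$-invariant morphism $\Sigma \to \PP(\ker\eta)$. Near a point
    of $\tau$, choose an $\iota$-invariant lift $a$ of this morphism to $\ker\eta$. Since
    $z \notin Y$, there is a holomorphic function $t$ with $[y_1] = [a+tz]$. By
    \eqref{u_relations} we have $u = a/t$ at general points, and so everywhere:
    \begin{align*}
      [y_2] = [a-tz], \qquad Q(a,a) = -lt^2
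    \end{align*}
    The first equation shows that $t$ is anti-invariant and that it generates the pull-back of
    the ideal of the diagonal of $Y\times Y$. Thus $t$ is a local equation of $\tau$. Complete
    it by invariant functions $s$ to a system of coordinates and expand:
    \begin{align*}
      a = a_0(s) + t^2a_1(s) + \cdots
    \end{align*}
    Then $a_0$ parametrizes $\tau$, and $2Q(a_0,a_1) = -l \ne 0$.

    A different choice of lift or of coordinates multiplies $a_1$ by a non-zero scalar and adds
    an element of $\hT\tau$. Since $Q$ vanishes on $\hT\tau$, the kernel of $Q(a_1,\cdot)$ on
    $\hT\tau$ is independent of the choices. It is a holomorphic subbundle complementary to
    $a_0$, so it splits the Euler sequence:
    \begin{align*}
      0 \to \cO_\tau(-1) \to \hT\tau \to T\tau(-1) \to 0
    \end{align*}
    But the class of this extension is a non-zero multiple of
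    $c_1(\cO_\tau(1)) \in H^1(\tau,\Omega^1_\tau)$, which does not vanish because $\tau$ is
    projective of positive dimension.
  \end{proof}

  The main step is to show that the existence of $Q$ forces the excess locus to be large. It
  uses a vanishing theorem whose proof is pure algebra and is given in appendix
  \ref{koszul_appendix}.

  \begin{proposition}\label{key}
    The number $\kappa$ is a positive integer. If $e$ is an integer with $1 \le e \le n$ and
    $\codim B > e$, then:
    \begin{align*}
      e \le \kappa+2
    \end{align*}
  \end{proposition}
  \begin{proof}
    Shrinking $U$, we may assume that $U = \pi^{-1}(P')$ where $P' \subset P$ is open and its
    complement has codimension at least two. Then $U \to P'$ is a finite flat map of
    non-singular varieties. Let $R$ be its ramification divisor and let $R_\Theta$ be the
    closure in $\Theta$ of the divisor $\tilde g^*R$.

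    The preimage of a general line of $P$ is a non-singular complete curve $C \subset U$ of
    genus $\gamma$. By Riemann-Hurwitz, $R\cdot C = 2\gamma-2+2d = \kappa d$, and this is
    positive since $d>1$. If $\epsilon$ is the degree of a general tangent locus then:
    \begin{align*}
      R_\Theta\cdot\zeta^{m-1}h^{\delta-1} = \epsilon\kappa d, \qquad
      \zeta^mh^{\delta-1} = \epsilon d
    \end{align*}
    So by lemma \ref{barth}, $R_\Theta$ is numerically equivalent to $\kappa\zeta$. In
    particular it has degree $\kappa$ on each projective space $\TT_yY$, and $\kappa$ is an
    integer. Let $k$ be the least integer with $2k > \kappa$. As $2k \le \kappa+2$, it is enough
    to show that $e \le 2k$.

    We first turn $Q^k$ into a section on a fibre product over $P$. Let
    $\Theta^0 = \Theta - B$ and $\Theta' = \Theta^0\cap\tilde g^{-1}(U)$. The maps
    $\Theta^0 \to P$ and $\Theta' \to U$ are equidimensional maps of non-singular varieties, so
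    they are flat. Consider the schemes:
    \begin{align*}
      \Xi'' = \Theta'\times_U\Theta' \quad\subset\quad
      \Xi' = \Theta'\times_{P'}\Theta' \quad\subset\quad
      \Xi = \Theta^0\times_P\Theta^0
    \end{align*}
    Write $h_1, h_2$ for the classes $h$ on the two factors, and pull back $R_\Theta$ from the
    first factor. By \eqref{y_in_L}, the expression $Q_z(y,y')^k$ is a section of
    $\cO(kh_1+kh_2-2k\zeta)$ on $\Xi''$.

    Recall that if $A_1$ is a finite flat algebra over a Noetherian ring $A_0$ and
    $\omega = \Hom_{A_0}(A_1,A_0)$, then $A_1\otimes_{A_0}A_1 = \Hom_{A_0}(\omega,A_1)$. Under
    this identification the annihilator of the ideal of the diagonal is
    $\Hom_{A_1}(\omega,A_1)$. For $U \to P'$ we have $\omega = \cO(R)$. We thus get an injection
    of $\cO_U(-R)$, placed on the diagonal, into the structure sheaf of $U\times_{P'}U$. It is an
    isomorphism near those points of the diagonal where $\pi$ is \'etale. Pulling back by the
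    flat map $\Xi' \to U\times_{P'}U$ gives an injection:
    \begin{align*}
      \cO_{\Xi''}(-R_\Theta) \hookrightarrow \cO_{\Xi'}
    \end{align*}
    It carries $Q^k$ to a section $\Phi$ over $\Xi'$ of the line bundle:
    \begin{align}\label{Phi_bundle}
      \cO(R_\Theta+kh_1+kh_2-2k\zeta)
    \end{align}
    Near a general point of the diagonal we have $\Xi' = \Xi''$, and $\Phi$ is a unit times
    $Q^k$. Since $\Xi$ is flat over $P$, it has depth at least two along the preimage of
    $P-P'$. Hence $\Phi$ extends to the whole of $\Xi$.

    We now restrict $\Phi$ to a linear space. Let $\Theta_j \subset \Theta^0$ be the locus where
    the cokernel of $dp$ has dimension at least $j$. Its image in $P$ has codimension at least
    $j$ by generic smoothness (\cite{Hartshorne}, III.10.6). By flatness, $\Theta_j$ also has
    codimension at least $j$. Choose a general point $y \in Y$ and a general linear subspace:
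    \begin{align*}
      \Lambda \simeq \PP^e \subset \TT_yY = f^{-1}(y)
    \end{align*}
    Then $\Lambda \subset \Theta^0$ because $\codim B > e$. Also $\Lambda\cap\Theta_j$ has
    codimension at least $j$ in $\Lambda$, and a general point of $\Lambda$ is general in
    $\Theta$.

    Near $y$, write $Y \subset P$ as a graph $[1 : w : \psi(w)]$, where $w \in \C^n$ and $\psi$
    takes values in $\C^{m-n}$ and vanishes to second order at $0$. The tangent space at the
    point with coordinate $w$ consists of the points:
    \begin{align*}
      [\lambda : v : F], \qquad F = \lambda\psi(w) + d\psi_w(v-\lambda w)
    \end{align*}
    This is a formula for $p$. It shows that near $\Lambda\times\{y\}$ the fibre product
    $\Lambda\times_P\Theta^0$ is the subscheme $Z \subset \Lambda\times Y$ defined by $F=0$. The
    equations $F$ are linear in the coordinates $(\lambda,v)$ on $\Lambda$, and:
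    \begin{align*}
      F = \beta(v,w) + O(|w|^2)
    \end{align*}
    where $\beta$ is the Hessian of $\psi$ at $0$. The same formula identifies the cokernel of
    $dp$ at a point of $\Lambda$ with the cokernel of $\beta(v,\cdot)$. Thus $Z$ satisfies the
    hypotheses of proposition \ref{koszul}.

    After trivializing $\cO_Y(1)$ near $y$, the bundle \eqref{Phi_bundle} restricts on $Z$ to the
    pull-back of $\cO_\Lambda(\kappa-2k)$, which is negative. By proposition \ref{koszul},
    $\Phi|_Z$ vanishes modulo $\fm^e$, where $\fm$ is the ideal of $y$. Near $y$, the fibre of
    $Z$ over a general $z \in \Lambda$ is $\tau_z$, and on this fibre $\Phi$ is a unit times
    $Q_z(y,\cdot)^k$. By lemma \ref{order_two} it vanishes there to order at most $2k$.
    Therefore $e \le 2k$.
  \end{proof}

  Comparing this upper bound for the codimension of $B$ with the lower bound from Barth's
  theorem gives our main result.

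  \begin{theorem}\label{main}
    Let $Y \subset \PP^N$ be a non-singular, irreducible, non-degenerate variety with
    $\Sec(Y) \ne \PP^N$ and secant deficiency $\delta$. Suppose that $\Sec(Y)$ has degree $d$
    and codimension $c$, and that its general curve section has geometric genus $\gamma$. Then:
    \begin{align*}
      \delta \le 10 + \frac{4(\gamma-1)}{d}
    \end{align*}
    In particular $\delta \le 2d+4$ and $\delta < 10 + 2d/c$.
  \end{theorem}
  \begin{proof}
    The first inequality says that $\delta \le 2\kappa+6$, and it is trivial if $\delta \le 2$.
    Otherwise let $e = \lceil\delta/2\rceil-1$. Then $1 \le e \le n$, and $\codim B > e$ by lemma
    \ref{barth}. Proposition \ref{key} gives $\delta \le 2e+2 \le 2\kappa+6$.

    A general curve section of $\Sec(Y)$ is an irreducible non-degenerate curve of degree $d$ in
    $\PP^{c+1}$. Thus $2\gamma-2 \le d(d-3)$, and Castelnuovo's bound gives
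    $\gamma \le (d-1)^2/(2c)$. The other two inequalities follow.
  \end{proof}

  \begin{remark}
    For the $16$-dimensional Severi variety we have $d=3$ and $\kappa=2$, so the theorem gives
    $\delta \le 10$ whereas $\delta=8$. Proposition \ref{key} is nevertheless sharp in this
    case. The locus $B$ meets each $\TT_yY$ in the cone over the spinor tenfold, which has
    codimension five, so we may take $e = 4 = \kappa+2$. The loss occurs only in lemma
    \ref{barth}.
  \end{remark}

  The theorem also yields a criterion for linear normality which applies well outside the
  range of Zak's theorem.

  \begin{corollary}
    Let $Y \subset \PP^M$ be non-singular and irreducible of dimension $n$, with
    $\Sec(Y) = \PP^M$ and $M \le 2n$. If a general tangent locus has fewer than $(2n-M-3)/2$
    connected components then $Y$ is linearly normal.
  \end{corollary}
  \begin{proof}
    Otherwise $Y$ is an isomorphic projection of a non-degenerate $Y' \subset \PP^{M+1}$. Then
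    $\Sec(Y')$ is a hypersurface missing the centre of projection, and $Y'$ has secant
    deficiency $2n+1-M > 0$. If $d = \deg\Sec(Y')$, a general tangent locus of $Y$ is the
    disjoint union of $d$ non-empty tangent loci of $Y'$. By theorem \ref{main} we have
    $d \ge (2n-M-3)/2$.
  \end{proof}

  For comparison, the closest earlier restrictions on $\delta$ when $\Sec(Y) \ne \PP^N$ are due
  to:
  \begin{itemize}
    \item Zak \cite{Zak}, who proved that $\delta \le n/2$ and classified the cases of equality.
    \item Landsberg (1996) \cite{Landsberg}, who reproved these results using the second
          fundamental form and found Clifford modules in it.
    \item Kaji (1999) \cite{Kaji}, whose classification gives $\delta \le 8$ when $Y$ is
          homogeneous.
    \item Ohno (1999) \cite{Ohno}, who restricted the possible dimensions when the Gauss image
          of $\Sec(Y)$ is as large as possible.
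    \item Russo (2009) \cite{Russo}, who proved that $2^{[(\delta-1)/2]}$ divides $n-\delta$ for
          LQEL manifolds with $\delta \ge 3$.
    \item Nash (2014, 2023) \cite{Nash, Nash2}, who derived this divisibility from topological
          K-theory, and from Clifford modules when a general tangential projection has
          generically finite Gauss map.
  \end{itemize}

\section{Singular varieties}\label{singular_section}
  The secant deficiency and the degree of the secant variety make sense for singular varieties
  too, so we can ask how much of theorem \ref{main} survives. Taking linear sections gives the
  following.

  \begin{corollary}\label{singular_corollary}
    Let $Y \subset \PP^N$ be an irreducible non-degenerate variety whose secant variety is a
    proper subvariety of degree $d$. Then, with the convention $\dim\emptyset = -1$:
    \begin{align*}
      \delta \le 2d+5+\dim\Sing(Y)
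    \end{align*}
  \end{corollary}
  \begin{proof}
    Let $s = \dim\Sing(Y)$. We may assume $\delta \ge s+4$. While $\delta > 0$, a general point
    of $\Sec(Y)$ lies on a positive-dimensional family of secant lines, and a general hyperplane
    through the point contains one of them. Hence $\Sec(Y\cap H) = \Sec(Y)\cap H$ for a general
    hyperplane $H$. Passing to $Y\cap H$ therefore preserves $d$ and lowers $\delta$ by one.
    After $s+1$ such steps the variety is non-singular and theorem \ref{main} applies.
  \end{proof}

  The last term cannot be dropped. The cubics in the next proposition are not new: they are
  those attached to Clifford modules in Vinberg's theory of homogeneous cones \cite{Vinberg}
  (see also \cite{dWVP}).

  \begin{proposition}
    For every $k \ge 1$ there is an irreducible non-degenerate variety with secant deficiency
    $k$ whose secant variety is a cubic hypersurface.
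  \end{proposition}
  \begin{proof}
    Write $|\cdot|^2$ for the standard complex quadratic form. For a suitable $r$, Clifford
    multiplication provides a bilinear map $\C^k\times\C^r \to \C^r$ with
    $|as|^2 = |a|^2|s|^2$. Define $\phi : \C^{k+r} \to \C^{r+2}$ and a quadratic form $q$ on
    $\C^{r+2}$ by:
    \begin{align*}
      \phi(a,s) = (|a|^2, |s|^2, as), \qquad q(\alpha_1,\alpha_2,b) = \alpha_1\alpha_2-|b|^2
    \end{align*}
    Then $q\circ\phi = 0$. Moreover $\phi$ dominates the cone $q=0$, because $s \mapsto as$ is
    invertible when $|a|^2 \ne 0$.

    Let $Y \subset \PP^{k+2r+2}$ be the closure of the set of points $[1 : x : \phi(x)]$. For
    $\lambda+\mu=1$ we have:
    \begin{align*}
      \lambda\phi(x)+\mu\phi(x') = \phi(\lambda x+\mu x') + \lambda\mu\,\phi(x-x')
    \end{align*}
    So in affine coordinates $(x,\nu)$, the secant variety is the hypersurface defined by the
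    irreducible polynomial $q(\nu-\phi(x))$. As $q\circ\phi=0$, this polynomial equals
    $q(\nu)-2q(\nu,\phi(x))$ and has degree three. In particular $Y$ is non-degenerate, and
    $\delta = 2(k+r)+1-(k+2r+1) = k$.
  \end{proof}

  The cases $k=r \in \{1,2,4,8\}$ are the Severi varieties. By theorem \ref{main}, the examples
  with $k>10$ must be singular.

\appendix

\section{Cohomology of the Koszul complex}\label{koszul_appendix}
  We prove here the vanishing theorem used in proposition \ref{key}. Let $Y$ be a non-singular
  variety of dimension $n$, let $y \in Y$ be a point with ideal $\fm$, and let $T$ be the tangent
  space at $y$. Let $\Lambda = \PP^e$ with $e \ge 1$, and let $W$ be a vector space. Suppose that
  $F$ is a section of $W\otimes\cO_\Lambda(1)$ on a neighbourhood of $\Lambda\times\{y\}$ in
  $\Lambda\times Y$, and that it vanishes along $\Lambda\times\{y\}$. Its derivative along
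  $\Lambda\times\{y\}$ is a map:
  \begin{align*}
    \beta : T\otimes\cO_\Lambda \to W\otimes\cO_\Lambda(1)
  \end{align*}

  \begin{proposition}\label{koszul}
    Suppose that for each $j$, the locus where the cokernel of $\beta$ has dimension at least
    $j$ has codimension at least $j$ in $\Lambda$. Let $Z$ be the zero scheme of $F$. Then for
    every $a>0$:
    \begin{align*}
      H^0\left(\Lambda, (\cO_Z/\fm^e\cO_Z)\otimes\cO_\Lambda(-a)\right) = 0
    \end{align*}
  \end{proposition}
  \begin{proof}
    Let $b = \dim W$. The initial forms of the $b$ components of $F$ are the components of
    $\beta$, regarded as elements of degree one in $\cO_\Lambda\otimes\Sym T^*$. They cut out the
    union of the kernels of $\beta$ in $\Lambda\times T$. Over the locus where the cokernel has
    dimension $j$, this union has dimension at most $(e-j)+(n-b+j)$. It therefore has
    codimension $b$, and locally on $\Lambda$ the initial forms are a regular sequence.

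    When the initial forms of a set of generators of an ideal are a regular sequence, they
    generate the ideal of all initial forms \cite{VV}. Hence:
    \begin{align*}
      \bigoplus_l \fm^l\cO_Z/\fm^{l+1}\cO_Z \simeq (\cO_\Lambda\otimes\Sym T^*)/(\beta)
    \end{align*}
    The Koszul complex of $\beta$ resolves the part of degree $l$ by the bundles:
    \begin{align*}
      K_i = \textstyle\bigwedge^iW^*\otimes\Sym^{l-i}T^*\otimes\cO_\Lambda(-i),
      \qquad 0 \le i \le l
    \end{align*}
    Suppose that $l \le e-1$. Then $H^0(K_0(-a)) = 0$ because $a>0$. Also $H^i(K_i(-a)) = 0$ for
    $1 \le i \le l$, because line bundles on $\PP^e$ have no intermediate cohomology. Thus
    $(\fm^l\cO_Z/\fm^{l+1}\cO_Z)(-a)$ has no non-zero sections for $0 \le l \le e-1$, and the
    result follows.
  \end{proof}

\end{document}
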